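\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof that a partial deck determines the degree sequence of a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cards of a graph are its vertex-deleted subgraphs. Groenland, Johnston,
Kupavskii, Meeks, Scott and Tan (2022) proved that the degree sequence of an
$n$-vertex graph of average degree at most $d$ is determined by its cards even
if $n/(10^4d^3)$ of them are missing. We give a short, self-contained proof of
this theorem that does not begin by reconstructing the number of edges. The
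proof allows $n/(100d^2)$ missing cards.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. A \emph{card} of a graph $G$
is a subgraph $G-v$ with $v\in V(G)$, taken up to isomorphism, and the cards,
listed with multiplicity, form the \emph{deck} of $G$. The study of decks goes
back to a conjecture of Kelly and Ulam~\cite{K57,U60}.

\begin{conjecture}[Reconstruction Conjecture]
Every graph with at least three vertices is determined up to isomorphism by its
deck.
\end{conjecture}

Although the conjecture is unresolved, the deck is known to determine many
parameters (see the survey~\cite{BH77}), and often part of the deck is enough.
We say that a parameter of an $n$-vertex graph $G$ is \emph{reconstructible from
any $n-k$ cards} if it takes the same value on every $n$-vertex graph $H$ whose
deck shares at least $n-k$ cards with that of $G$, counted with multiplicity.
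Nothing else is assumed about $H$. The results closest to ours are the following.
\begin{itemize}
\item For $n\ge7$, any $n-1$ cards determine the degree sequence
(Myrvold~\cite{M92}).
\item For large $n$, the number of edges is determined when at most
$\sqrt n/20$ cards are missing (Groenland, Guggiari and Scott~\cite{GGS}).
\item If $n\ge3$ and the average degree is at most a positive integer $d$, then
the degree sequence is determined when at most $n/(10^4d^3)$ cards are missing
(Groenland, Johnston, Kupavskii, Meeks, Scott and Tan~\cite{GJKMST}).
\end{itemize}

Our purpose is to give a simpler proof of the last result. We obtain it in a
stronger form.

\begin{theorem}\label{thm:main}
Let $d$ be a positive integer and let $G$ be a graph with $n\ge3$ vertices and
average degree at most $d$. If $0\le k\le \frac{n}{100d^2}$, then the degree
sequence of $G$ is reconstructible from any $n-k$ cards.
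\end{theorem}

As in~\cite{GJKMST}, this applies to the graphs on any fixed surface. For the
plane we may take $d=6$.

\begin{corollary}
The degree sequence of a planar graph with $n\ge3$ vertices is reconstructible
when at most $n/3600$ cards are missing.
\end{corollary}

The proof in~\cite{GJKMST} first approximates the average degree, and then
proves a separate theorem that reconstructs the number of edges. This reveals the
degree of each deleted vertex, which is used to split the vertices into three
classes and estimate how often each degree occurs in the full deck. Finally, a
degree near $n/2$ is certified to be absent, and the other multiplicities are
recovered by rounding, inductively in both directions.

We keep two ideas from that proof. One is to choose an available card with as
many edges as possible and use its own cards to control the vertices of large
degree. The other is a double count of degrees over the deck, which appears
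earlier in~\cite[Lemma~2.2]{GGS}. The simplification comes from comparing two
candidate graphs directly and \emph{truncating the number read from each card}.
The truncation depends only on the card, so common cards cancel without our
knowing the degrees of the deleted vertices. This removes the first two stages
and the partition into three classes. We replace the last stage by looking at the
two ends of one interval on which the degree counts disagree.

In Section~\ref{sec:card} we find a suitable common card, and in
Section~\ref{sec:degrees} we prove Theorem~\ref{thm:main}. Neither section relies
on an outside result. Section~\ref{sec:concl} contains some remarks on the bound.

\subsection{Notation}

For a graph $X$, we write $e(X)$ for its number of edges and $d_X(u)$ for the
degree of a vertex $u$. For an integer $t\ge0$, let
\[
f_t(X)=|\{u\in V(X):d_X(u)\ge t\}|
\qquad\text{and}\qquad
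s_t(X)=\sum_{u\in V(X)}f_t(X-u).
\]
The numbers $f_t(X)$ determine the degree sequence, and
$\sum_{t\ge1}f_t(X)=2e(X)$.

From now on $G$, $n$, $d$ and $k$ are as in Theorem~\ref{thm:main}, and $H$ is an
$n$-vertex graph sharing at least $n-k$ cards with $G$. Fix $n-k$ vertices of $G$
and $n-k$ vertices of $H$ that give the same multiset of cards, and call these
vertices \emph{matched}.

\section{A common card}\label{sec:card}

The case $k=0$ is classical: the deck gives $e(G)=\frac1{n-2}\sum_u e(G-u)$, and
hence the degrees $e(G)-e(G-u)$. We therefore assume that $k\ge1$, so that
$n\ge100d^2$.

Deleting a vertex raises no degree, and it affects only that vertex and its
neighbours. This gives the following.

\begin{observation}\label{obs:delete}
For every graph $X$, vertex $u\in V(X)$ and $t\ge0$,
\[
f_t(X-u)\le f_t(X)\le f_t(X-u)+d_X(u)+1.
\]
\end{observation}

We will apply this to a vertex that has small degree in both $G$ and $H$.

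\begin{lemma}\label{lem:card}
There are $v\in V(G)$ and $w\in V(H)$, each of degree at most $d+1$, such that
$G-v\cong H-w$.
\end{lemma}

\begin{proof}
Choose matched vertices $v$ and $w$ with $G-v\cong H-w$ so that this card $F$ has
as many edges as possible. Then $v$ has least degree among the matched vertices
of $G$, and $w$ has least degree among those of $H$.

At most $\frac{dn}{d+1}$ vertices of $G$ have degree at least $d+1$, so $F$ has at
least $\frac n{d+1}-1\ge 50k-1>k$ vertices of degree at most $d$. Both $G$ and $H$
arise from $F$ by adding one vertex, so each has more than $k$ vertices of degree
at most $d+1$. In each graph one of these vertices is matched, and the lemma
follows.
\end{proof}

Relabel $H$ so that $G$ and $H$ have the same vertex set $V$, with $w=v$ and
\[
G-v=H-v=F.
\]
(The matched vertices of $G$ and of $H$ may form different subsets of $V$.) Put
$\delta_t=f_t(G)-f_t(H)$. Our aim is to show that every $\delta_t$ is zero. For
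now, since $f_t(G)$ and $f_t(H)$ are both at least $f_t(F)$, we have
\begin{equation}\label{eq:few}
\sum_{t\ge1}|\delta_t|
\le\sum_{t\ge1}\bigl(f_t(G)+f_t(H)-2f_t(F)\bigr)
=2d_G(v)+2d_H(v)\le4d+4.
\end{equation}

\section{Degree sequence reconstruction}\label{sec:degrees}

Let $0\le t\le n-1$. In an $n$-vertex graph, a vertex of degree greater than $t$
contributes to $f_t$ on $n-1$ cards. A vertex of degree exactly $t$ contributes on
the $n-1-t$ cards of its non-neighbours, and no other vertex contributes. Thus
$s_t=(n-1)f_{t+1}+(n-1-t)(f_t-f_{t+1})$ for both $G$ and $H$, and so
\begin{equation}\label{eq:count}
s_t(G)-s_t(H)=(n-1-t)\,\delta_t+t\,\delta_{t+1}.
\end{equation}
The next lemma bounds the left-hand side.

\begin{lemma}\label{lem:sum}
For every $t\ge0$ we have $|s_t(G)-s_t(H)|\le 2n/5$.
\end{lemma}

\begin{proof}
Write $m=f_t(F)$, and for $u\in V$ let $x_u=f_t(G-u)$ and $y_u=f_t(H-u)$. If
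$u\ne v$, then deleting $v$ from either $G-u$ or $H-u$ leaves $F-u$. By
Observation~\ref{obs:delete}, both $x_u$ and $y_u$ lie between $f_t(F-u)$ and
$f_t(F-u)+d+2$, while $m-d_G(u)-1\le f_t(F-u)\le m$. As $d+2\le3d$, we get
\begin{equation}\label{eq:xy}
|x_u-y_u|\le3d
\qquad\text{and}\qquad
m-d_G(u)-1\le x_u,\,y_u\le m+3d.
\end{equation}
These bounds also hold for $u=v$, since $x_v=y_v=m$.

We truncate at $c=m-12d^2$. The identity $z+c=\max(z,c)+\min(z,c)$ gives
\[
s_t(G)-s_t(H)
=\sum_{u\in V}\bigl(\max(x_u,c)-\max(y_u,c)\bigr)
+\sum_{u\in V}\bigl(\min(x_u,c)-\min(y_u,c)\bigr).
\]

In the first sum, the maxima coming from the matched vertices of $G$ cancel those
coming from the matched vertices of $H$. This leaves $k$ maxima from each graph,
and by~\eqref{eq:xy} they all lie in the interval $[c,m+3d]$, whose length is at
most $15d^2$. So the first sum has absolute value at most $15d^2k\le3n/20$.

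In the second sum, \eqref{eq:xy} shows that every term has absolute value at most
$3d$, and that the term is zero when $d_G(u)<12d^2$. The degrees of $G$ add up to
at most $dn$, so at most $n/(12d)$ terms are non-zero. So the second sum has
absolute value at most $n/4$, and the total is at most $3n/20+n/4=2n/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ and $H$ have different degree sequences, so that some $\delta_t$
is non-zero. Let $p,p+1,\dots,q$ be a maximal run of consecutive indices with
$\delta_t\ne0$. As $\delta_0=\delta_n=0$, we have $1\le p\le q\le n-1$ and
$\delta_{p-1}=\delta_{q+1}=0$. Taking $t=p-1$ and $t=q$ in~\eqref{eq:count} and
applying Lemma~\ref{lem:sum}, we find that
\[
p-1\le(p-1)|\delta_p|\le\frac{2n}5
\qquad\text{and}\qquad
n-1-q\le(n-1-q)|\delta_q|\le\frac{2n}5.
\]
Also $q-p+1\le4d+4$ by~\eqref{eq:few}. Adding these three inequalities gives
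$n-1\le 4n/5+4d+4$. Hence $n\le20d+25$, which contradicts $n\ge100d^2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We do not know the best dependence on $d$ in Theorem~\ref{thm:main}. An example
in~\cite{GJKMST} shows that for $d\ge2$ the fraction $1/(100d^2)$ cannot be
replaced by a constant greater than $1/3$. For $p\ge2$, the forests
$2K_{1,p+1}\sqcup K_{1,p-1}$ and $K_{1,p+1}\sqcup2K_{1,p}$ have $3p+4$ vertices and
different degree sequences, but they share at least $2p$ cards.
Ivanov~\cite{Iv} recently showed that, for every $\varepsilon>0$, there are
non-isomorphic graphs of arbitrarily large order $n$ with more than
$(1-\varepsilon)n$ common cards. His pairs have equal degree sequences, so they
place no further restriction on the theorem.

The factor $d^2$ is already visible in~\cite[Section~3]{GJKMST}, where the key
estimate allows $n/(1100d^2)$ missing cards provided that $n\ge10^4d^3$. Our
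argument needs no such proviso. This matters for the following conjecture, which
to our knowledge is still open.

\begin{conjecture}[Groenland, Guggiari and Scott~\cite{GGS}]
For each $k\ge1$ there is an $n_0$ such that any $n-k$ cards determine the degree
sequence of a graph on $n\ge n_0$ vertices.
\end{conjecture}

The theorem of~\cite{GJKMST} confirms this for average degree up to a constant
multiple of $(n/k)^{1/3}$. Theorem~\ref{thm:main} extends the range to
$\lfloor\frac1{10}\sqrt{n/k}\rfloor$.

\end{document}
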